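\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\ga}{\alpha}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\wh}{\widehat}
\newcommand{\proof}{\noindent{\bf Proof}\ \ }
\newcommand{\qed}{\hfill $\Box$\medskip}

\title{Exact quantization of Takiff systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

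\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract:} Let $\fa_N$ be the Takiff algebra of degree $N\geq1$ of a finite dimensional Lie algebra $\fa$. We prove that the jets of every graded Poisson-commutative subalgebra of $S(\fa)$ are quantized in $U(\fa_N)$ by symmetrization. This solves Vinberg's problem for the Takiff algebras of all simple Lie algebras and for all shifts, including singular ones. We also lift canonical transformations to unitary operators which intertwine the quantized jets of all observables. It follows that the Bohr--Sommerfeld rules are exact for Takiff extensions of integrable systems. We obtain essential self-adjointness and complete spectral decompositions for the open and periodic quantum Takiff Toda systems of every type, and the scattering operators of the open systems.
\end{small}

\section{Introduction}

Dirac's rule of replacing Poisson brackets by commutators cannot hold for all observables \cite{Gro,vH}. Quantizing an integrable system therefore involves two separate problems: finding commuting operators, and finding their joint spectrum. For open Toda lattices, both are solved by the representation theory of semisimple groups \cite{STS,Wal}. For the Mishchenko--Fomenko subalgebras $\overline{\mathcal A}_\mu\subset S(\fa)$, with $\mu\in\fa^*$, the first is Vinberg's problem \cite{Vin}. It asks for a commutative subalgebra of $U(\fa)$ whose associated graded algebra is $\overline{\mathcal A}_\mu$.

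In this paper, we solve both problems for systems attached to Takiff algebras $\fa_N=\fa\ot K[u]/\langle u^{N+1}\rangle$ with $N\geq1$. Our starting point is the work of Lau \cite{Lau}, who defined Toda systems for Takiff algebras, solved their classical equations of motion by taking jets, and lifted their integrals to an enveloping algebra. The spectral theory of the resulting operators was not considered there. The hamiltonians are ultrahyperbolic, with potentials unbounded in both directions, so even their self-adjointness requires proof. Our results have a common source: in generating series, Planck's constant appears multiplied by $u^N$, whose square is zero.

For simple Lie algebras and regular $\mu$, Vinberg's problem was solved with the Feigin--Frenkel centre \cite{Ryb,FFT}. The method extends, again for regular $\mu$, to many centralizers \cite{AP}, and to Takiff algebras through Molev's description of their centres at the critical level \cite{Mol}. Singular shifts are more delicate, since the classical generators may satisfy relations which their lifts must respect. For simple Lie algebras, this is the subject of a conjecture of Feigin, Frenkel, and Toledano Laredo \cite[Conjecture 1]{FFT}, confirmed in types $A$ and $C$ in \cite{FM,MY}. Molev and Yakimova, extending a theorem of Tarasov \cite{Tar}, proved in classical types that symmetrization lifts the shifts of suitably chosen invariants, and conjectured the same in all types \cite{MY}.

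In Section 3, we show that symmetrization quantizes the jets of any graded Poisson-commutative subalgebra, and preserves all relations between them (Theorem \ref{vinberg}). For the Takiff algebra of any simple Lie algebra, this gives $\gr\mathcal A_\mu=\overline{\mathcal A}_\mu$ for every $\mu$, with no special choice of invariants (Corollary \ref{MF}). The Takiff analogues of both conjectures thus hold in all types.

Section 4 constructs quantum versions of Lau's jet transformations. Every canonical transformation between simply connected domains lifts to an explicit unitary operator which satisfies Egorov's theorem with no remainder (Theorem \ref{egorov}). In particular, the Schr\"odinger equation of the Takiff extension of any complete hamiltonian is solved by its classical flow (Theorem \ref{propagator}). The construction is related to the prequantization of van Hove and Kostant \cite{vH,Ko1} when $N=1$, and to Kostant's symplectic spinors \cite{Ko2} when $N=2$. Our splitting of the jet variables at level $N/2$ is borrowed from the representation theory of groups over finite local rings, as in \cite{Hil}.

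The last section applies these operators to action-angle coordinates. Theorem \ref{spectral} diagonalizes the Takiff extension of an integrable system by an exact Bohr--Sommerfeld rule. It gives the spectral and scattering theory of the open Takiff Toda systems (Theorem \ref{toda}), and the spectral decomposition of the periodic ones (Corollary \ref{periodic}). The hypothesis $N\geq1$ is essential throughout, and we make no new claims about the case $N=0$.

\section{Takiff algebras and symmetrization}

Let $\fa$ be a finite dimensional Lie algebra over a field $K$ of characteristic zero. Fix $N\geq1$, and put $R=K[u]/\langle u^{N+1}\rangle$ and $\fa_N=\fa\ot R$. We write $x(i)=x\ot u^i$, with $x(i)=0$ for $i>N$. The symmetrization map is denoted by $\varpi:S(\fa_N)\to U(\fa_N)$, and is extended linearly over any ring of coefficients.

Let $J:S(\fa)[u]\to S(\fa_N)\ot R$ be the $K[u]$-algebra homomorphism given by
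$$J(x)=\sum_{n=0}^N x(N-n)\ot u^n,\qquad x\in\fa.$$
For $f\in S(\fa)[u]$, define the {\em jets} $f_k\in S(\fa_N)$ and their lifts $\wh f_k=\varpi(f_k)$ by
$$J(f)=\sum_{k=0}^Nf_ku^k,\qquad \wh J(f)=\sum_{k=0}^N\wh f_ku^k.$$
Jets with negative index are zero. The Poisson bracket of $S(\fa)$ is extended $K[u]$-linearly, and $\varepsilon$ denotes $(N+1)u^N\in R$. Since $N\geq1$, we have $\varepsilon^2=0$.

\begin{proposition}\label{dirac}
For all $f,g\in S(\fa)[u]$ and $0\leq k,\ell\leq N$,
\begin{enumerate}
\item[{\rm(i)}] $[\wh f_k,\wh g_\ell]=\wh{\{f,g\}}_{k+\ell-N}$,
\item[{\rm(ii)}] $\wh J(f)\wh J(g)=\wh J(fg)+\frac{\varepsilon}{2}\wh J(\{f,g\})$.
\end{enumerate}
\end{proposition}

\proof We take coefficients in $K[u,v]/\langle u^{N+1},v^{N+1}\rangle$, and write $J_u,J_v$ for the series in the two variables. Put $D=\sum_{i+j=N}u^iv^j$. Then $Du=Dv$, so $u$ and $v$ may be identified in any multiple of $D$. In particular, $D^2=D\varepsilon$ and $D^3=D^2\varepsilon=0$. For $x,y\in\fa$,
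\begin{equation}\label{bracket}
[J_u(x),J_v(y)]=\sum_{i+j\geq N}[x,y](2N-i-j)\,u^iv^j=D\,J_u([x,y]).
\end{equation}
Let $X=aJ_u(x)$ and $Y=bJ_v(y)$, where $a,b$ are formal variables. By (\ref{bracket}) and its specialization at $v=u$, a Lie monomial of length $n\geq2$ in $X,Y$ is a multiple of $D\varepsilon^{n-2}$. The Campbell--Hausdorff series thus terminates:
$$\log(e^Xe^Y)=X+Y+\tfrac12[X,Y]+Z,\qquad Z=\tfrac1{12}\big([X,[X,Y]]+[Y,[Y,X]]\big).$$
The term $Z$ is symmetric in $X$ and $Y$, and is a multiple of $D\varepsilon$. Hence $[X,Y]^3=0$ and $[X,Y]Z=0$ in the symmetric algebra. Symmetrization preserves exponentials of Lie algebra elements, so
$$e^Xe^Y-e^Ye^X=\varpi\Big(2e^{X+Y+Z}\sinh\tfrac12[X,Y]\Big)=\varpi\big([X,Y]e^{X+Y}\big).$$
Since $\{e^{ax},e^{by}\}=ab[x,y]e^{ax+by}$, this is the identity
$$[\wh J_u(f),\wh J_v(g)]=D\,\wh J_u(\{f,g\})$$
for $f=e^{ax}$ and $g=e^{by}$. Powers of elements of $\fa$ span $S(\fa)$, and $Du=Dv$, so the identity holds for all $f,g\in S(\fa)[u]$. The coefficient of $u^kv^\ell$ gives (i).

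When $v=u$, the element $D$ becomes $\varepsilon$. Then $Z=0$ and $[X,Y]^2=0$, so $e^Xe^Y=\varpi\big(e^{X+Y}(1+\frac12[X,Y])\big)$. This gives (ii) in the same way.\qed

\section{Vinberg quantization}

We grade $S(\fa)[u]$ by polynomial degree, with $u$ in degree zero. For a $K[u]$-subalgebra $C\subseteq S(\fa)[u]$, let $C_N\subseteq S(\fa_N)$ and $\wh C_N\subseteq U(\fa_N)$ be the subalgebras generated by the $f_k$ and the $\wh f_k$, respectively, for $f\in C$ and $0\leq k\leq N$.

\begin{theorem}\label{vinberg}
Let $C$ be a graded Poisson-commutative $K[u]$-subalgebra of $S(\fa)[u]$. Then $f_k\mapsto\wh f_k$ extends to an algebra isomorphism $C_N\to\wh C_N$. The algebra $\wh C_N$ is commutative, and $\gr\wh C_N=C_N$.
\end{theorem}

\proof By Proposition \ref{dirac}, $\wh C_N$ is commutative and $\wh J:C\to\wh C_N\ot R$ is a homomorphism of $K[u]$-algebras. The main point is that every polynomial relation between the $f_k$ also holds between the $\wh f_k$.

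To prove this, we may replace $C$ by the larger Poisson-commutative algebra $\{f:u^nf\in C\hbox{ for some }n\}$. Then $\overline C=C/uC$ embeds in $S(\fa)$. Write $\bar f$ for the class of $f$, and $E$ for the fraction field of $\overline C$. Let $F$ and $\wh F$ be the fraction fields of the commutative domains $C_N$ and $\wh C_N$.

The ideal $\fa(N)$ of $\fa_N$ is abelian, and both $f_0$ and $\wh f_0$ are obtained by substituting $x(N)$ for $x$ in $\bar f$. We use this substitution to regard $E$ as a subfield of both $F$ and $\wh F$.

Let $O$ be the localization of $C/u^{N+1}C$ at the prime ideal generated by $u$. Its maximal ideal $uO$ is nilpotent, and its residue field is $E$. If $\bar f\neq0$, then $J(f)$ and $\wh J(f)$ have nonzero constant terms. We therefore have homomorphisms
$$J:O\to F\ot R,\qquad \wh J:O\to\wh F\ot R.$$
Choose $c^1,\ldots,c^d\in C$ whose classes form a transcendence basis of $E$ over $K$. The extension $E/K(\bar c^1,\ldots,\bar c^d)$ is separable algebraic. By Hensel's lemma, there is a $K$-algebra section $\iota:E\to O$ with $\iota(\bar c^i)=c^i$. Each $f\in O$ can then be written as $\sum_{n=0}^N\iota(\phi_n)u^n$, with $\phi_n\in E$.

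Let $\partial_1,\ldots,\partial_d$ be the commuting $K$-derivations of $E$ with $\partial_i\bar c^j=\delta_{ij}$. For $\phi\in E$, we claim that
\begin{equation}\label{taylor}
J(\iota(\phi))=\sum_{\nu\in\ZZ_+^d}\frac{\partial^\nu\phi}{\nu!}\prod_{i=1}^d\Big(\sum_{r=1}^Nc^i_r\,u^r\Big)^{\nu_i}.
\end{equation}
Indeed, both sides define homomorphisms $E\to F\ot R$ which reduce to the inclusion modulo $u$, and they agree on the $\bar c^i$. They are equal by the uniqueness in Hensel's lemma. The same argument proves (\ref{taylor}) for $\wh J$, with $\wh c^{\,i}_r$ in place of $c^i_r$. Consequently, each $f_k$ is a polynomial over $E$ in the $c^i_r$ with $r\geq1$, and $\wh f_k$ is the same polynomial in the $\wh c^{\,i}_r$.

For a basis $\{x_j\}$ of $\fa$ and $r\geq1$, the element $c^i_r$ equals
$$\sum_j\frac{\partial\bar c^i}{\partial x_j}\big(x(N)\big)\,x_j(N-r)$$
plus a polynomial in variables $x_j(n)$ with $n>N-r$. The differentials of the $\bar c^i$ are linearly independent. The Jacobian matrix of the $c^i_r$, $r\geq1$, with respect to the $x_j(n)$, $n<N$, is therefore block triangular of full rank. So these $c^i_r$ are algebraically independent over $E$, and there is an $E$-algebra homomorphism $E[c^i_r]\to\wh F$ sending $c^i_r$ to $\wh c^{\,i}_r$. It sends every $f_k$ to $\wh f_k$, as required.

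For the original algebra $C$, we now have a surjective homomorphism $\sigma:C_N\to\wh C_N$. A nonzero homogeneous $P\in C_N$ of degree $n$ is a linear combination of products, of total degree $n$, of homogeneous jets. Thus $\sigma(P)$ has PBW degree $n$ and principal symbol $P$. It follows that $\sigma$ is injective and that $\gr\wh C_N=C_N$.\qed

For $\mu\in\fa_N^*$, the {\em Mishchenko--Fomenko subalgebra} $\overline{\mathcal A}_\mu\subseteq S(\fa_N)$ is generated by the iterated directional derivatives $\partial_\mu^jP$, for $P\in S(\fa_N)^{\fa_N}$ and $j\geq0$. Algebras of this form are Poisson-commutative for every Lie algebra and every shift \cite{MF}.

When $\fg$ is semisimple, Ra\"\i s and Tauvel \cite{RT} proved that $S(\fg_N)^{\fg_N}$ is generated by the jets of the elements of $S(\fg)^\fg$. Many nonreductive Lie algebras have the same property \cite{AP,PY}.

\begin{corollary}\label{MF}
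Suppose that $S(\fa_N)^{\fa_N}$ is generated by the jets of the elements of $S(\fa)^\fa$, as is the case when $\fa$ is semisimple. Let $\mathcal P$ be any set of homogeneous generators of $S(\fa)^\fa$. For every $\mu\in\fa_N^*$, the elements
$$\varpi(\partial_\mu^jf_k),\qquad f\in\mathcal P,\ \ j\geq0,\ \ 0\leq k\leq N,$$
generate a commutative subalgebra $\mathcal A_\mu\subseteq U(\fa_N)$, independent of $\mathcal P$, with $\gr\mathcal A_\mu=\overline{\mathcal A}_\mu$.
\end{corollary}

\proof Define $\mu(u)\in\fa^*[u]$ by $\mu(u)(x)=\sum_{n=0}^N\mu(x(N-n))u^n$. The chain rule gives $\partial_\mu^jf_k=(\partial_{\mu(u)}^jf)_k$. Let $C$ be generated over $K[u]$ by the $\partial_{\mu(u)}^jf$, for $f\in S(\fa)^\fa$. By the Leibniz rule, it suffices to take $f\in\mathcal P$. The algebra $C$ is graded. It is Poisson-commutative because each of its specializations at $u\in K$ is a Mishchenko--Fomenko subalgebra of $S(\fa)$.

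Both $J$ and $\wh J$ are multiplicative on $C$, so $C_N=\overline{\mathcal A}_\mu$ and $\wh C_N=\mathcal A_\mu$. Now apply Theorem \ref{vinberg}.\qed

\section{Quantum jet transformations}

From now on, $K=\RR$. Let $V=\RR^s\times\RR^s$, with points $z=(q,p)$, symplectic form $\omega=dp\wedge dq$, and brackets $\{p_i,q_j\}=\delta_{ij}$. The Takiff phase space $V\ot R$ consists of the series $z(u)=\sum_{n=0}^Nz(n)u^n$, with symplectic form
$$\omega_N=\sum_{n=0}^Ndp(n)\wedge dq(N-n).$$
These are the coordinates of \cite[Section 4.1]{Lau}. For a smooth function $f$ on an open subset of $V$, let $f_k$ be the coefficient of $u^k$ in the Taylor expansion of $f(z(u))$ about $z(0)$. If $z(n)$ is given weight $n$, then $f_k$ is homogeneous of weight $k$. Since $\partial f_k/\partial z(n)=(\partial f/\partial z)_{k-n}$, we have
\begin{equation}\label{classical}
\{f_k,g_\ell\}=\{f,g\}_{k+\ell-N}.
\end{equation}

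The space of states is $\cH=L^2(\RR^{s(N+1)})$, in the variables $q(0),\ldots,q(N)$, with $\wh p(n)=-i\,\partial/\partial q(N-n)$. If $f$ is real, polynomial in $p$, and smooth in $q$, then the Weyl quantization of $f_k$ is a symmetric differential operator on $C_c^\infty(\RR^{s(N+1)})$. We now use the notation $\wh f_k$ for this operator. For instance, $H=\frac12|p|^2+W(q)$ gives
$$\wh H_N=-\frac12\sum_{n=0}^N\frac{\partial}{\partial q(n)}\cdot\frac{\partial}{\partial q(N-n)}+W_N.$$

\subsection{A second polarization}

Divide the coordinates into three groups:
$$b=\big(q(n),p(n)\big)_{n<N/2},\qquad y=z(N/2),\qquad \eta=\big(p(N-n),-q(N-n)\big)_{n<N/2}.$$
Then $\omega_N=d\eta\wedge db+\omega(y)$. When $N$ is even, let $\cK=L^2(\RR^s)$, with its Schwartz subspace $\cS$ and its position and momentum operators $\wh y$. When $N$ is odd, $y$ is absent, and we put $\cK=\cS=\mathbb C$. For an open set $U\subseteq V$, define
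$$B_U=\{b:z(0)\in U\},\qquad \cH(U)=L^2(B_U;\cK),\qquad \cD(U)=C_c^\infty(B_U;\cS).$$
The Fourier transform in the variables $q(n)$ with $n>N/2$ identifies $\cH$ with $\cH(V)$.

We call a function {\em admissible} if it has the form $a=v(b)\cdot\eta+Q(b,y)$, where $v$ is a smooth vector field and $Q$ is smooth, real, and polynomial of degree at most $2$ in $y$. Its Weyl quantization is
\begin{equation}\label{quantization}
\wh a=-i\big(v\cdot\partial_b+\tfrac12\mathrm{div}\,v\big)+Q^w(b,\wh y),
\end{equation}
where $Q^w$ denotes the symmetric ordering in $\wh y$. Admissible functions are closed under the Poisson bracket. The usual commutation relations for vector fields and quadratic operators give
\begin{equation}\label{commutator}
[\wh a,\wh a']=-i\,\wh{\{a,a'\}}.
\end{equation}

\begin{lemma}\label{admissible}
For real $f\in C^\infty(U)$ and $0\leq k\leq N$, the function $f_k$ is admissible. If $U=V$ and $f$ is polynomial in $p$, then the closure of the differential operator $\wh f_k$ on $C_c^\infty(\RR^{s(N+1)})$ extends the operator {\rm(\ref{quantization})} on $\cD(V)$.
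\end{lemma}

\proof The variables $\eta$ have weight greater than $N/2$, and the variables $y$ have weight $N/2$. A monomial of weight at most $N$ therefore has degree at most $2$ in $y$. If it contains a variable $\eta$, then it contains no second one, and no $y$.

If $f$ is polynomial in $p$, then $f_k$ is polynomial in every variable except $q(0)$. Its Weyl quantization is obtained from functions of $q(0)$ by repeated anticommutators with coordinate operators, so the partial Fourier transform takes it to (\ref{quantization}). Consider the Schwartz functions whose support is bounded in $q(0)$. Multiplying by cutoff functions shows that they lie in the domain of the closure. They form a space which is preserved by the partial Fourier transform and contains $\cD(V)$.\qed

We can thus write $\wh f_k$ for the operator (\ref{quantization}) attached to the jet of any real smooth $f$. By (\ref{classical}) and (\ref{commutator}), Dirac's rule holds for all of these operators.

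\subsection{Canonical transformations}

We use the following standard facts \cite[Chapters 1 and 4]{Fol}. The Weyl operators $T(c)$, $c\in V$, act irreducibly on $L^2(\RR^s)$ and satisfy $T(c)^{-1}\wh y\,T(c)=\wh y+c$. The double cover $Mp(V)$ of $Sp(V)$ has a unitary representation $M$ such that
$$M(\widetilde A)^{-1}\,\wh y\,M(\widetilde A)=A\wh y$$
whenever $\widetilde A$ lifts $A$. The nontrivial lift of the identity acts by $-1$, and the Lie algebra acts by $i$ times the Weyl quantizations of real homogeneous quadratic forms. Both $T$ and $M$ act smoothly on $\cS$.

Let $U\subseteq V$ be open, connected, and simply connected, and let $\chi:U\to V$ be a smooth map with $\chi^*\omega=\omega$. We do not assume that $\chi$ is injective. Taylor expansion gives a map $\Xi:z(u)\mapsto\chi(z(u))$. Its derivative is the $R$-linear symplectic map $d\chi(z(u))$, so $\Xi$ preserves $\omega_N$. Comparing weights, we see that its first two components have the form
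$$b'=\kappa(b),\qquad y'=A\,y+c(b),\qquad\hbox{where }A=d\chi(z(0)).$$
The Jacobian matrix of $\kappa$ is block triangular, with diagonal blocks $A$, so $\kappa$ preserves volume. When $N$ is even, fix a continuous lift $\widetilde A$ of $A$ to $Mp(V)$. When $N$ is odd, the factors $T$ and $M$ below are omitted.

\begin{theorem}\label{egorov}
There is a real smooth function $\sigma$ on $B_U$, given by {\rm(\ref{phase})} below, such that the operator
$$(\chi^\sharp\psi)(b)=G(b)^{-1}\psi(\kappa(b)),\qquad G(b)=e^{i\sigma(b)}\,T(c(b))\,M(\widetilde A),$$
has the following properties.
\begin{enumerate}
\item[{\rm(i)}] For all real $f\in C^\infty(\chi(U))$ and $0\leq k\leq N$, we have
$\chi^\sharp\,\wh f_k=\wh{(f\circ\chi)}_k\,\chi^\sharp$
on smooth $\cS$-valued functions.
\item[{\rm(ii)}] If $\chi$ is injective, then $\chi^\sharp:\cH(\chi(U))\to\cH(U)$ is unitary and maps $\cD(\chi(U))$ onto $\cD(U)$.
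\item[{\rm(iii)}] For composable maps, $(\chi_1\circ\chi_2)^\sharp=\chi_2^\sharp\chi_1^\sharp$, provided that the lift used for the composite is the product of the lifts.
\end{enumerate}
\end{theorem}

\proof (i) We first omit the phase, and set $G_0=T(c)M(\widetilde A)$. Then
$$G_0^{-1}\wh y\,G_0=A\wh y+c,\qquad -i\,G_0^{-1}dG_0=\Gamma^w(b,\wh y),$$
where $\Gamma(b,y)$ is a real $1$-form in $b$ whose coefficients have degree at most $2$ in $y$. Only $T(c)$ contributes to the term $\Gamma(b,0)$, which is a constant multiple of $\omega(c,dc)$. Define a map $\Xi_0$ by
$$b'=\kappa(b),\qquad y'=Ay+c(b),\qquad (d\kappa)^{t}\eta'=\eta+\Gamma(b,y).$$
Since $\kappa$ preserves volume, substitution in (\ref{quantization}) shows that
\begin{equation}\label{intertwine}
G_0^{-1}\big((\wh a\psi)\circ\kappa\big)=\wh{a\circ\Xi_0}\,\big(G_0^{-1}(\psi\circ\kappa)\big)
\end{equation}
for every admissible $a$. Applying (\ref{commutator}) and (\ref{intertwine}) to the coordinate functions shows that $\Xi_0$ preserves $\omega_N$.

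The symplectic maps $\Xi$ and $\Xi_0$ have the same components $b'$ and $y'$. The difference of their components $\eta'$ therefore Poisson-commutes with $b'$ and $y'$, and hence with $b$ and $y$. So this difference depends only on $b$. That is, $\Xi$ is the translation $\eta\mapsto\eta+\vartheta(b)$ followed by $\Xi_0$, for some $1$-form $\vartheta$ on $B_U$. The translation is symplectic, so $\vartheta$ is closed.

Evaluating at $y=\eta=0$ gives
$$\vartheta=\eta'(b,0,0)\cdot d\kappa-\Gamma(b,0),$$
where $\eta'$ is now the component of $\Xi$. Both terms are homogeneous of weight $N$. Let $\mathcal E=\sum_{n<N/2}n\,z(n)\cdot\partial/\partial z(n)$ be the Euler field of the weights. Cartan's formula gives $N\vartheta=d(\vartheta(\mathcal E))$, so $\vartheta=d\sigma$ for
\begin{equation}\label{phase}
\sigma=\frac1N\,\vartheta(\mathcal E).
\end{equation}
Replacing $G_0$ by $G=e^{i\sigma}G_0$ replaces $\Gamma$ by $\Gamma+\vartheta$, and thus $\Xi_0$ by $\Xi$, in (\ref{intertwine}). Since $f_k\circ\Xi=(f\circ\chi)_k$, this proves (i).

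\medskip\noindent
(ii) In this case $\kappa$ is a volume-preserving diffeomorphism. Each $G(b)$ is unitary and preserves $\cS$, with smooth dependence on $b$.

\medskip\noindent
(iii) The operators $G_{\chi_1\circ\chi_2}(b)$ and $G_{\chi_1}(\kappa_2(b))G_{\chi_2}(b)$ induce the same affine transformation of $\wh y$. By irreducibility, their ratio is a scalar function of $b$. Both sides of (iii) intertwine the operators $\wh\eta$ in the same way, so this function is constant. At a {\em constant jet}, where $z(n)=0$ for all $n\geq1$, we have $c=0$ and $\sigma=0$. The ratio is therefore $1$.\qed

The value of $G(b)$ is an explicit expression in $b$, the lift $\widetilde A$, and finitely many derivatives of $\chi$ at $z(0)$. We will use this locality twice in Section 5.

\subsection{Solution of the Schr\"odinger equation}

\begin{theorem}\label{propagator}
Let $U$ be as above, and suppose that $H\in C^\infty(U)$ has a complete hamiltonian flow $\Phi_t$. Then $\wh H_N$ is essentially self-adjoint on $\cD(U)$, and
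$$e^{it\wh H_N}=\Phi_t^\sharp,$$
where the lifts of $d\Phi_t$ are continued from the identity at $t=0$.
\end{theorem}

\proof By Theorem \ref{egorov}, the $\Phi_t^\sharp$ form a unitary group preserving $\cD(U)$. Differentiating their defining formula at $t=0$ gives an operator $i\wh a$ on $\cD(U)$, with $a$ admissible. Next differentiate Theorem \ref{egorov}(i), with $f$ linear. By (\ref{classical}) and (\ref{commutator}), the functions $a$ and $H_N$ have the same brackets with all coordinates, so they differ by a constant. Both vanish at constant jets, where $c$ and $\sigma$ are zero for all $t$. Hence $a=H_N$.

A dense invariant domain on which a unitary group is differentiable is a core for its generator \cite[Theorem VIII.10]{RS}.\qed

No integrability is assumed here. With Lemma \ref{admissible}, the theorem applies on $C_c^\infty(\RR^{s(N+1)})$ to $H=\frac12|p|^2+W(q)$, for every smooth potential $W$ which is bounded below.

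\section{Spectra and scattering}

\subsection{Exact Bohr--Sommerfeld rules}

Let $\mathcal F$ be a family of real smooth functions on $V$ which are polynomial in $p$. An {\em action-angle chart} for $\mathcal F$ is a symplectomorphism
$$\chi:\ \big((\RR/2\pi\ZZ)^d\times\RR^{s-d}\big)\times\Lambda\longrightarrow U\subseteq V,\qquad \chi^*\omega=dI\wedge d\theta,$$
such that each $f\circ\chi$, $f\in\mathcal F$, is a function $f^\chi(I)$ of $I\in\Lambda$ alone. Here $\Lambda\subseteq\RR^s$ is open, connected, and simply connected, and $0\leq d\leq s$.

For $j\leq d$, let $\nu_j\in\pi_1(Sp(V))=\ZZ$ be the class of the loop traced by $d\chi$ as $\theta_j$ goes once around its circle. Up to sign, $2\nu_j$ is the Maslov index of this cycle. Define
$$\Sigma_\chi=\Big\{I(u)\in\RR^s\ot R\ :\ I(0)\in\Lambda,\ \ I_j(N)\in\ZZ+\tfrac{(N+1)\nu_j}{2}\hbox{ for }j\leq d\Big\}.$$
We give $\Sigma_\chi$ counting measure in the discrete coordinates and Lebesgue measure in the others.

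\begin{theorem}\label{spectral}
Suppose that $V$ is, up to a set of measure zero, the disjoint union of the images of countably many action-angle charts $\chi$ for $\mathcal F$. Then the operators $\wh f_k$, for $f\in\mathcal F$ and $0\leq k\leq N$, are essentially self-adjoint on $C_c^\infty(\RR^{s(N+1)})$. There is a unitary operator
$$\cH\longrightarrow\bigoplus_\chi L^2(\Sigma_\chi)$$
which takes the closure of each $\wh f_k$ to multiplication by the coefficient of $u^k$ in $f^\chi(I(u))$. In particular, the spectral projections of these closures commute.
\end{theorem}

\proof The space $\cH$ is the orthogonal sum of the spaces $\cH(U)$ attached to the charts. Fix a chart, and apply Theorem \ref{egorov} to its composite with the universal covering by $\RR^s\times\Lambda\subseteq V$. We denote this composite by $\chi$ as well.

By locality, translating $\theta_j(0)$ by $2\pi$, for $j\leq d$, does not change $\kappa$, $c$, or $\sigma$. When $N$ is even, it multiplies $M(\widetilde A)$ by $(-1)^{\nu_j}$. Thus $\chi^\sharp$ identifies $\cH(U)$ unitarily with the space of functions which are square integrable on a fundamental domain and satisfy
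\begin{equation}\label{twist}
\psi|_{\theta_j(0)\mapsto\theta_j(0)+2\pi}=(-1)^{(N+1)\nu_j}\psi,\qquad j\leq d.
\end{equation}
It identifies $\cD(U)$ with the smooth $\cS$-valued solutions of (\ref{twist}) having compact support modulo these translations. By Theorem \ref{egorov}(i), it takes $\wh f_k$ to the quantization of $(f^\chi)_k$.

The symbol $(f^\chi)_k$ involves only the variables $I(n)$. Those with $n<N/2$ act by multiplication, and the others act by $-i\,\partial/\partial\theta(N-n)$. Take Fourier series in $\theta_1(0),\ldots,\theta_d(0)$, and Fourier transforms in the remaining variables $\theta_j(n)$ with $n\leq N/2$. By (\ref{twist}), the resulting space is $L^2(\Sigma_\chi)$. All the $I(n)$ now act by multiplication, and so does $(f^\chi)_k$.

It remains to compare domains. Consider the smooth solutions of (\ref{twist}) for which $I(0)$ stays in a compact subset of $\Lambda$ on the support, and which are Schwartz functions of the other nonperiodic variables. The operator has polynomial coefficients in those variables. Cutting off therefore shows that these solutions lie in the domain of its closure from $\chi^\sharp\cD(U)$. Their Fourier transforms include $C_c^\infty(\Sigma_\chi)$, which is a core for multiplication by any real smooth function.

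Hence $\wh f_k$ is essentially self-adjoint on the algebraic sum of the spaces $\cD(U)$, and its closure is the stated multiplication operator. By Lemma \ref{admissible}, the closure of $\wh f_k$ from $C_c^\infty(\RR^{s(N+1)})$ is a symmetric extension of this self-adjoint operator. The two must coincide.\qed

\subsection{Open Toda systems}

Let $\fg$ be a split simple real Lie algebra, with Cartan subalgebra $\fh\cong\RR^s$, simple roots $\Delta$, and longest Weyl group element $w_0$. As in \cite{Lau}, we identify $\fh$ with $\fh^*$ by a trace form, and normalize root vectors by $\tr(e_\ga f_\ga)=1$. On $V=\fh\times\fh$, put
$$L=p+\sum_{\ga\in\Delta}e^{\ga(q)/2}(e_\ga+f_\ga),\qquad H=\tfrac12\tr L^2=\tfrac12|p|^2+\sum_{\ga\in\Delta}e^{\ga(q)}.$$
For each invariant polynomial $P$ on $\fg$, the function $P(L)$ is conserved by the flow $\Phi_t$ of $H$ \cite{Ko3}. The Takiff Toda system has hamiltonian $H_N$ and integrals $P(L)_k$.

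The quantum integrals $u_{k\ell}$ of \cite[Section 5]{Lau} act on $\cH$, up to powers of $i$, by the coefficients of $\tr\wh L(u)^\ell$, where the entries of $L(z(u))$ are replaced by operators. These agree with our Weyl quantizations. Indeed, commutators between the series $\wh p_j(u)$ and functions of $q(u)$ are divisible by $u^N$. Since $u^{2N}=0$, the sum of a word in these series and its reversal does not depend on the order of the letters. The Weyl ordering is invariant under reversal. So is the trace, because $\fh$ and the $e_\ga+f_\ga$ act symmetrically for a contravariant form.

Let $H^0=\frac12|p|^2$, with flow $\Phi^0_t$, and let
$$C_+=\{\lambda\in\fh:\ga(\lambda)<0\hbox{ for all }\ga\in\Delta\},\qquad C_-=-C_+.$$
Lemma \ref{asymptotics} provides symplectomorphisms $\chi_\pm:\fh\times C_\pm\to V$. The solution starting at $\chi_\pm(x,\lambda)$ is asymptotic to $x+t\lambda$ as $t\to\pm\infty$. Along this solution $L$ tends to $\lambda$, so
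\begin{equation}\label{invariants}
P(L)\circ\chi_\pm(x,\lambda)=P(\lambda).
\end{equation}
Invariant polynomials separate Weyl group orbits, so the incoming momentum is $w_0$ times the outgoing one. Thus $w_0\chi_-^{-1}\chi_+$ is a symplectomorphism of $\fh\times C_+$ which preserves $\lambda$. Since $C_+$ is convex,
\begin{equation}\label{shift}
\chi_-^{-1}\chi_+(x,\lambda)=\big(w_0(x+\nabla\varphi(\lambda)),\,w_0\lambda\big)
\end{equation}
for a smooth function $\varphi$ on $C_+$. Its gradient is the classical phase shift, computed in \cite{Mos,Ko3}.

Let $\Sigma_\pm=\{\lambda(u)\in\fh\ot R:\lambda(0)\in C_\pm\}$. In the momentum representation, the subspace $\cH_\pm=\cH(\fh\times C_\pm)$ of $\cH$ is $L^2(\Sigma_\pm)$.

\begin{theorem}\label{toda}
Let $\fg$ be a split simple real Lie algebra, and let $N\geq1$.
\begin{enumerate}
\item[{\rm(i)}] The operators $\wh{P(L)}_k$ are essentially self-adjoint on $C_c^\infty(\RR^{s(N+1)})$. The unitary operator $\chi_+^\sharp:\cH\to L^2(\Sigma_+)$ takes them to multiplication by the coefficients of $P(\lambda(u))$. Their joint spectrum is simple and absolutely continuous.
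\item[{\rm(ii)}] The wave operators
$$\Omega_\pm=\lim_{t\to\pm\infty}e^{it\wh H_N}e^{-it\wh H^0_N}$$
exist as strong limits on $\cH_\pm$, and map $\cH_\pm$ unitarily onto $\cH$.
\item[{\rm(iii)}] For some constant $\gamma$ of modulus $1$, the scattering operator is
$$(\Omega_+^{-1}\Omega_-\psi)(\lambda(u))=\gamma\,e^{i\varphi_N(\lambda(u))}\,\psi(w_0\lambda(u)),$$
where $\varphi_N(\lambda(u))$ is the coefficient of $u^N$ in $\varphi(\lambda(u))$.
\end{enumerate}
\end{theorem}

\proof (i) By (\ref{invariants}), $\chi_+$ is a global action-angle chart with $d=0$, so Theorem \ref{spectral} applies. A set of basic invariants maps the open chamber $C_+$ diffeomorphically onto an open subset of $\RR^s$. Their jets then map $\Sigma_+$ diffeomorphically onto an open subset of $\RR^{s(N+1)}$, which gives the last assertion.

\medskip\noindent
(ii) By Theorems \ref{egorov}(iii) and \ref{propagator},
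$$e^{it\wh H_N}e^{-it\wh H^0_N}=(\Phi^0_{-t}\circ\Phi_t)^\sharp.$$
By Lemma \ref{asymptotics}, the maps $\Phi^0_{-t}\circ\Phi_t$ converge to $\chi_\pm^{-1}$, locally uniformly with all derivatives. The metaplectic lifts vary continuously with $t$, so they converge to a lift of $d\chi_\pm^{-1}$.

Let $\psi\in\cD(\fh\times C_\pm)$. By locality, $(\Phi^0_{-t}\circ\Phi_t)^\sharp\psi$ converges at every $b$ to $(\chi_\pm^{-1})^\sharp\psi$. All of these functions have the same $L^2$ norm, so the convergence holds in $\cH$. By density, $\Omega_\pm=(\chi_\pm^{-1})^\sharp$, which is unitary by Theorem \ref{egorov}(ii).

\medskip\noindent
(iii) By (\ref{shift}), $\chi_-^{-1}\chi_+=w_0\circ\Psi$, where $\Psi$ is the time-one flow of the hamiltonian $\varphi(p)$ on $\fh\times C_+$. Hence $\Omega_+^{-1}\Omega_-=\pm\Psi^\sharp w_0^\sharp$. Theorem \ref{propagator} gives $\Psi^\sharp=e^{i\wh\varphi_N}$, which is multiplication by $e^{i\varphi_N}$ in the momentum representation. For the linear map $w_0$, we have $c=0$ and $\sigma=0$, so $w_0^\sharp$ is composition with $w_0$, up to a constant phase.\qed

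\begin{example}{\em
For $\fg=\mathfrak{sl}_2(\RR)$ and $N=1$, rescale so that $H=\frac12p^2+e^q$, and write $q_n=q(n)$. The two integrals are
$$\wh H_0=-\tfrac12\partial_{q_1}^2+e^{q_0},\qquad \wh H_1=-\partial_{q_0}\partial_{q_1}+q_1e^{q_0}.$$
In the polarization of Section 4.1, $\wh H_0$ is multiplication by $H$, and $\wh H_1$ is $-i$ times differentiation along the classical flow. The generalized eigenfunction with eigenvalues $E_0=\lambda^2/2$ and $E_1\in\RR$ is therefore $\delta(H-E_0)e^{iE_1t}$, where $\lambda>0$ and $t$ is the time measured from the turning point. In the original variables, it is a constant multiple of
$$\frac1\rho\cos\Big(\rho\,q_1-\frac{2E_1}{\lambda}\tanh^{-1}\frac\rho\lambda\Big),\qquad\rho=\sqrt{\lambda^2-2e^{q_0}},$$
for $e^{q_0}<E_0$. It vanishes identically in the classically forbidden region $e^{q_0}>E_0$.
}\end{example}

\subsection{Periodic Toda systems}

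Adding the term $e^{\ga_0(q)}$ to $H$, where $\ga_0$ is the lowest root, gives the periodic Toda lattice \cite{Bog}. It has $s$ independent Poisson-commuting integrals $f^1=H,f^2,\ldots,f^s$, which are polynomial in $p$ and real analytic in $q$ \cite{GW}. The function $H$ is proper, since $\fh^*$ is the cone generated by $\Delta\cup\{\ga_0\}$. The following result therefore applies in every type.

\begin{corollary}\label{periodic}
Let $f^1,\ldots,f^s$ be independent, Poisson-commuting, real analytic functions on $V$ which are polynomial in $p$. Suppose that $F=(f^1,\ldots,f^s):V\to\RR^s$ is proper. Then the conclusions of Theorem \ref{spectral} hold for this family, with $d=s$ in every chart.
\end{corollary}

\proof By analyticity, the critical points of $F$ form a null set. The preimage of any null set is then null, since $F$ is a submersion elsewhere. By properness and Sard's theorem, the regular values form an open set of full measure.

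By the Liouville--Arnold theorem \cite[Chapter 10]{Arn}, the preimage of a sufficiently small ball about a regular value is a finite disjoint union of action-angle charts with $d=s$. By Vitali's covering theorem, countably many disjoint balls of this kind cover the regular values up to a null set. Their preimages provide the charts required in Theorem \ref{spectral}.\qed

The joint spectrum of a periodic Takiff Toda system is thus determined by the classical action integrals. The coefficients $I(0),\ldots,I(N-1)$ vary continuously. The top coefficients $I_j(N)$ are integers when $N$ is odd, and lie in $\ZZ+\nu_j/2$ when $N$ is even.

\appendix
\section{Appendix}

The following lemma, used in Section 5.2, is part of the classical scattering theory of Moser \cite{Mos} and Kostant \cite{Ko3}. We include a proof because we need convergence of all derivatives.

\begin{lemma}\label{asymptotics}
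As $t\to\pm\infty$, the maps $\Phi^0_{-t}\circ\Phi_t$ converge, locally uniformly with all derivatives, to symplectomorphisms $\chi_\pm^{-1}:V\to\fh\times C_\pm$.
\end{lemma}

\proof By time reversal, it is enough to consider $t\to+\infty$. Conservation of energy bounds $p$ along each solution, so the flow is complete. The equation $\dot p=-\sum_{\ga\in\Delta}e^{\ga(q)}\ga$ and the linear independence of $\Delta$ show that each $e^{\ga(q(t))}$ is integrable on $[0,\infty)$. Hence $p(t)$ has a limit $\lambda$. Since $\ga(q(t))$ is Lipschitz, it tends to $-\infty$, and $\ga(\lambda)\leq0$.

Suppose that $\Delta_0=\{\ga\in\Delta:\ga(\lambda)=0\}$ is nonempty, and let $\beta$ be the sum of the positive roots in its span. Then $\beta(\lambda)=0$, $\beta(q(t))\to-\infty$, and $(\beta,\ga)>0$ for $\ga\in\Delta_0$. The terms $e^{\ga(q)}$ with $\ga\notin\Delta_0$ decay exponentially, so
$$\frac{d}{dt}\beta(q(t))=\int_t^\infty\sum_{\ga\in\Delta}(\beta,\ga)\,e^{\ga(q(\tau))}\,d\tau\geq-c_1e^{-c_2t}$$
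for some $c_1,c_2>0$. Then $\beta(q(t))$ is bounded below, a contradiction.

Thus $\lambda\in C_+$, and $p(t)$ converges exponentially fast. We can write $q(t)=x+t\lambda+w(t)$, where $w(t)\to0$ and
\begin{equation}\label{fixed}
w(t)=-\int_t^\infty(\tau-t)\sum_{\ga\in\Delta}e^{\ga(x+\tau\lambda+w(\tau))}\ga\,d\tau.
\end{equation}

Conversely, let $(x,\lambda)$ vary in a relatively compact open subset of $\fh\times C_+$. For large $t_0$, the right side of (\ref{fixed}) is a contraction of the unit ball of bounded continuous functions on $[t_0,\infty)$, and it depends smoothly on $(x,\lambda)$. Its unique fixed point is therefore smooth in $(x,\lambda)$, and each derivative in these parameters is bounded in $t$. Differentiating (\ref{fixed}) then shows that $w$, $\dot w$, and all their parameter derivatives decay exponentially.

Let $\chi_+(x,\lambda)$ be the value at time zero of the corresponding solution. We have shown that $\chi_+:\fh\times C_+\to V$ is a smooth bijection, and that
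$$\Phi^0_{-t}\circ\Phi_t\circ\chi_+(x,\lambda)=(x+w-t\dot w,\ \lambda+\dot w)$$
converges to the identity, locally uniformly with all derivatives. Both flows are symplectic, so $\chi_+^*\omega=\omega$. Hence $\chi_+$ is a symplectomorphism, and the lemma follows.\qed

\end{document}
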